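\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proof1}[1]{\noindent{\it Proof of #1.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{Sharp conditions for global well-posedness of the short-pulse equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the short-pulse equation is globally well-posed for data in $H^2$ with $\|u_0'\|_{L^2}^2+\|u_0''\|_{L^2}^2\le 16-8\sqrt2$, and that this constant cannot be increased. Smallness also suffices in the critical Besov space $B^{3/2}_{2,1}$, hence in $H^s$ for every $s>\frac32$, but it does not suffice in $H^{3/2}$. The main tool is a sharp pointwise bound on the associated sine--Gordon field in terms of the transmission coefficient.
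\end{abstract}

\section{Introduction}

Optical pulses with only a few cycles are modeled by the short-pulse equation
\begin{equation}\label{sp}
u_{xt}=u+\tfrac16(u^3)_{xx},\qquad u|_{t=0}=u_0,
\end{equation}
where $u$ is real-valued and $x\in\R$. The equation is invariant under the scaling
\begin{equation}\label{scaling}
u(x,t)\mapsto\alpha u(x/\alpha,\alpha t),\qquad\alpha>0,
\end{equation}
so the critical Sobolev index is $\frac32$. Sch\"afer \& Wayne \cite{SW04} derived (\ref{sp}) and solved it locally in $H^2$. Stefanov, Shen, \& Kevrekidis \cite{SSK10} extended the local theory to $H^s$, $s>\frac32$.

Pelinovsky \& Sakovich \cite{PS10} obtained global solutions from the conserved quantities \cite{Br05}
\[
H_{-1}=\int_\R u^2dx,\quad H_0=\int_\R\Big(\sqrt{1+u_x^2}-1\Big)dx,\quad H_1=\int_\R\frac{u_{xx}^2\,dx}{(1+u_x^2)^{5/2}}.
\]
Their theorem requires $u_0\in H^2$ and $\|u_0'\|_{L^2}^2+\|u_0''\|_{L^2}^2<1$, or more generally $2\sqrt{2H_0H_1}<1$. To our knowledge this has remained the best sufficient condition in unweighted spaces. For small data in smoother weighted spaces, see Okamoto \cite{Ok16} and the references there. Some restriction is needed, because solutions can \emph{break}: $u$ stays bounded while $u_x$ becomes unbounded in finite time. Sufficient conditions for breaking were given by Liu, Pelinovsky, \& Sakovich \cite{LPS09} and, in spectral terms, by Boutet de Monvel, Shepelsky, \& Zielinski \cite{BSZ17}.

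Our first result gives the best constant in the theorem of \cite{PS10}.

\begin{theorem}\label{th-energy}
Let $c_*=16-8\sqrt2=4.686\ldots$
\begin{itemize}
\item[(i)] Assume that $u_0\in H^2$ and $2\sqrt{2H_0H_1}\le c_*$. This holds in particular if
\[
\|u_0'\|_{L^2}^2+\|u_0''\|_{L^2}^2\le c_*.
\]
Then (\ref{sp}) has a unique solution $u\in C(\R,H^2)$, and $\sup_t\|u(t)\|_{H^2}<\infty$.
\item[(ii)] For every $c>c_*$ there is a Schwartz function $u_0$ with $\|u_0'\|_{L^2}^2+\|u_0''\|_{L^2}^2<c$ whose solution breaks at a finite positive time.
\end{itemize}
\end{theorem}

The second result lowers the regularity to the critical level. With the unitary Fourier transform, put
\begin{equation}\label{K}
K(u;\kappa)^2=\int_\R\frac{\kappa\,\xi^2|\widehat{u_x}(\xi)|^2}{\kappa^2+\xi^2}\,d\xi,\qquad [u]_r=\|K(u;\cdot)\|_{L^r(\R_+,d\kappa/\kappa)}.
\end{equation}
The scale-invariant seminorm $[u]_r$ is equivalent to that of $\dot B^{3/2}_{2,r}$, and $[u]_2$ is a multiple of $\|u\|_{\dot H^{3/2}}$. The space $X=B^{3/2}_{2,1}$, with norm $\|u\|_{L^2}+[u]_1$, contains $H^s$ for all $s>\frac32$.

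\begin{theorem}\label{th-critical}
\begin{itemize}
\item[(i)] There is $\epsilon_0>0$ such that every $u_0\in X$ with $[u_0]_1\le\epsilon_0$ gives a unique solution $u\in C(\R,X)$. It satisfies $[u(t)]_1\le C[u_0]_1$ and depends continuously on $u_0$. If also $u_0\in H^s$, $s>\frac32$, then $u\in C(\R,H^s)$.
\item[(ii)] For every $r>1$ and $\epsilon>0$ there is a Schwartz function $u_0$ with $\|u_0\|_{L^2}+[u_0]_r<\epsilon$ whose solution breaks at a finite positive time. In particular, smallness in $H^{3/2}$ does not prevent breaking.
\end{itemize}
\end{theorem}

One may ask for the best condition when all the conserved spectral information is used. We answer this through the Lax pair and the sine--Gordon transformation of Sakovich \& Sakovich \cite{SS05}. Let
\begin{equation}\label{wy}
w=\arctan u_x,\qquad y=x+\int_{-\infty}^x\Big(\sqrt{1+u_x^2}-1\Big)dx'
\end{equation}
be the slope angle and the arclength of the graph of $u$. For $\lambda$ in the half-plane $\HH=\{\re\lambda>0\}$, consider
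\begin{equation}\label{lax}
\psi_y=\lambda\,n(w)\psi,\qquad n(w)=\begin{pmatrix}\cos w&\sin w\\ \sin w&-\cos w\end{pmatrix}.
\end{equation}
Let $\psi_-\sim e^{\lambda y}e_1$ at $-\infty$ and $\psi_+\sim e^{-\lambda y}e_2$ at $+\infty$ be its Jost solutions. Their Wronskian $a(\lambda)=\det(\psi_-,\psi_+)$ is the reciprocal of the transmission coefficient. We shall see that $a$ is analytic in $\HH$, bounded by $1$, and positive on $(0,\infty)$. Using its boundary values on the imaginary axis, define
\begin{equation}\label{A}
\A=\frac2\pi\int_0^\infty\left[\log\frac1{a(\kappa)}+\log\Big(1+\sqrt{1-|a(i\kappa)|^2}\Big)\right]\frac{d\kappa}{\kappa}.
\end{equation}

\begin{theorem}\label{th-spectral}
Let $u_0\in H^s$, $s>\frac32$. Then $\A$ is finite and conserved, and
\begin{equation}\label{main}
\|\arctan u_x(t)\|_{L^\infty}\le\A
\end{equation}
as long as the solution exists. If $\A<\frac\pi2$, then $u\in C(\R,H^s)$. If in addition $s\le2$, then $\sup_t\|u(t)\|_{H^s}<\infty$.
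\end{theorem}

We prove that this criterion is exact for the following spectra. Let $\beta\in C_c^\infty(\R\setminus\{0\})$ be odd, with $0\le\beta<1$ on $(0,\infty)$. Let $\zeta_1,\dots,\zeta_N$, $N\ge0$, be distinct points of the open first quadrant, and let $\theta_j=\frac\pi2-\arg\zeta_j$. Write
\[
\Ca g(\lambda)=\frac1{2\pi}\int_\R\frac{g(k)\,dk}{\lambda-ik},\qquad
B_j(\lambda)=\frac{(\lambda-\zeta_j)(\lambda-\bar\zeta_j)}{(\lambda+\bar\zeta_j)(\lambda+\zeta_j)},
\]
and take
\begin{equation}\label{regular}
a=\exp\big(\Ca\log(1-\beta^2)\big)\prod_{j=1}^NB_j.
\end{equation}
For this function, identities (\ref{int1}) and (\ref{int2}) below give
\begin{equation}\label{Areg}
\A=\frac1\pi\int_0^\infty\log\frac{1+\beta(k)}{1-\beta(k)}\,\frac{dk}k+4\sum_{j=1}^N\theta_j.
\end{equation}
Zeros of equal modulus correspond to pulses of equal speed. We set $\theta_*=\max_{\rho>0}\sum_{|\zeta_j|=\rho}\theta_j$.

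\begin{theorem}\label{th-optimal}
Let $a$ be given by (\ref{regular}), with $\theta_*<\frac\pi8$. Among the Schwartz data having this function $a$, there is
\begin{itemize}
\item[(i)] one whose solution attains equality in (\ref{main}) at some time, if $\A<\frac\pi2$;
\item[(ii)] one whose solution breaks at a finite positive time, if $\A\ge\frac\pi2$;
\item[(iii)] one whose solution exists for all $t\ge0$, whatever the value of $\A$.
\end{itemize}
If $N=0$, these data can be chosen with $\|u_0'\|_{L^\infty}$ arbitrarily small.
\end{theorem}

For such $a$, therefore, all isospectral solutions are global if and only if $\A<\frac\pi2$. By (ii) and (iii), no condition on $a$ alone can characterize forward global existence of an individual solution. Theorem \ref{th-spectral} holds for all data, but we prove its converse only for the spectra in Theorem \ref{th-optimal}.

The exact pulses of \cite{SS06} provide a comparison. They have $\beta=0$, $N=1$, and $2\sqrt{2H_0H_1}=32m$ with $m=\sin\theta_1$; see \cite{LPS09,BSZ17}. The condition of \cite{PS10} covers $m<\frac1{32}$. Theorem \ref{th-energy} covers $m\le0.146\ldots$, and Theorem \ref{th-spectral} covers $m<\sin\frac\pi8=0.382\ldots$, which is the whole range of smooth pulses.

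Several ideas in the proofs are borrowed. Theorem \ref{th-energy}(i) combines the strategy of \cite{PS10} with Bogomolny's inequality \cite{Bo76}. Control of fractional Sobolev norms by $\log a$ is due to Killip, Vi\c{s}an, \& Zhang \cite{KVZ18} and Koch \& Tataru \cite{KT18}. Lemma \ref{lem-arg} is a variant of Carleman's formula, and Lemma \ref{lem-decay} uses the triangular factorization of Deift \& Zhou \cite{DZ93}. Sharp amplitude bounds in terms of the spectrum are known for finite-gap solutions of related equations, see Bertola \& Tovbis \cite{BT16} and Wright \cite{Wr26}. We have not found (\ref{main}) in the literature.

Section 2 recalls the local theory and passes to the sine--Gordon variables. Theorem \ref{th-energy}(i) is proved in Section 3. Section 4 contains the spectral estimates, and Section 5 deduces Theorems \ref{th-spectral} and \ref{th-critical}(i) from them. All the optimality statements are proved in Section 6.

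\section{Local solutions and the sine--Gordon equation}

Equation (\ref{sp}) is understood in distributions. For solutions that are continuous in time with values in $H^1\cap W^{1,\infty}$, it is equivalent to
\[
u(t)=e^{t\partial_x^{-1}}u_0+\frac16\int_0^te^{(t-t')\partial_x^{-1}}(u^3)_x(t')\,dt',
\]
as one sees by removing a small neighborhood of the frequency $\xi=0$ and letting it shrink. The group $e^{t\partial_x^{-1}}$ is unitary on every $H^s$. Hence two such solutions satisfy
\begin{equation}\label{diff}
\frac d{dt}\|u-\tilde u\|_{L^2}^2=\frac16\int_\R(u^2+u\tilde u+\tilde u^2)_x\,(u-\tilde u)^2dx.
\end{equation}
This gives uniqueness and, with $\tilde u=0$, conservation of $H_{-1}$. We use the following local result \cite{SW04,SSK10}; see also \cite[Section 2]{Ok16}.

\begin{theorem}\label{th-local}
Let $u_0\in H^s$, $s>\frac32$. There is a unique maximal solution $u\in C((T_-,T_+),H^s)$, which depends continuously on $u_0$. The times $|T_\pm|$ are bounded below in terms of $\|u_0\|_{H^s}$, and
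\[
\|u(t)\|_{H^s}\le\|u_0\|_{H^s}\exp\Big(C_s\Big|\int_0^t\|u\|_{L^\infty}\|u_x\|_{L^\infty}dt'\Big|\Big).
\]
\end{theorem}

Since $\|u\|_{L^\infty}^3\le C\|u\|_{L^2}^2\|u_x\|_{L^\infty}$, the lifespan does not depend on $s$, and a solution continues as long as $\|w\|_{L^\infty}$ stays away from $\frac\pi2$. From now on we regard $w$ and $p:=u$ as functions of $(y,t)$. As $dx=\cos w\,dy$,
\[
H_{-1}=\int_\R p^2\cos w\,dy,\qquad H_0=\int_\R(1-\cos w)\,dy,\qquad H_1=\int_\R w_y^2\,dy.
\]
The next lemma is the correspondence of \cite{SS05,PS10}, at the regularity we need.

\begin{lemma}\label{lem-sg}
Let $u$ be as in Theorem \ref{th-local}. The functions $w,p$ are continuous, tend to zero as $|y|\to\infty$ locally uniformly in $t$, and satisfy
\begin{equation}\label{sg}
w_t=p,\qquad p_y=\sin w.
\end{equation}
The quantity $H_0$ is conserved, and so is $H_1$ if $s\ge2$. Moreover, $\|u(t)\|_{L^\infty}$ is bounded in terms of $H_{-1}$ and $H_0$.
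\end{lemma}

\begin{proof}
Continuity and decay follow from $u\in C((T_-,T_+),H^s)$, and $p_y=\sin w$ follows from (\ref{wy}). If $s\ge4$, then in the variables $(x,t)$ equation (\ref{sp}) gives
\[
\big(\partial_t-\tfrac12u^2\partial_x\big)w=u,\qquad\partial_t\sqrt{1+u_x^2}=\tfrac12\partial_x\Big(u^2\sqrt{1+u_x^2}\Big).
\]
The second identity shows that $(\partial_t-\frac12u^2\partial_x)y=0$, so the first one is $w_t=p$. For general $s$, approximate $u(t_0)$ in $H^s$ by smooth data. By Theorem \ref{th-local} and (\ref{diff}), the solutions converge near $t_0$ in $H^{s'}$, $\frac32<s'<s$. Then $y$, $w$, $p$ converge uniformly, and $w_t=p$ passes to the limit in integrated form.

Integrating $(1-\cos w)_t=\frac12(p^2)_y$ shows that $H_0$ is conserved. If $s\ge2$, then $w_{yt}=\sin w$ in $L^2$, so $\frac{d}{dt}H_1=2\int w_y\sin w\,dy=0$. Finally, let $P=\|p\|_{L^\infty}$. Since $|p_y|\le1$, we have $|p|\ge P/2$ on an interval of length $P$. Also $\cos w\ge\frac12$ outside a set of measure at most $2H_0$. Hence $P^2(P-2H_0)\le8H_{-1}$.
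\end{proof}

Thus a finite value of $T_+$ always means breaking.

\section{Global well-posedness in the energy space}

\begin{proof1}{Theorem \ref{th-energy}(i)}
Since $2H_0\le\|u_0'\|_{L^2}^2$ and $H_1\le\|u_0''\|_{L^2}^2$, the second hypothesis implies the first. For $f\in H^1$ with $|f|\le\frac\pi2$ and $f(0)=\frac\pi2$, we have
\begin{equation}\label{bog}
\begin{split}
\Big(\int_\R(1-\cos f)\,dy\int_\R f_y^2\,dy\Big)^{1/2}&\ge\int_\R\sqrt{1-\cos f}\,|f_y|\,dy\\
&\ge2\int_0^{\pi/2}\sqrt{1-\cos\theta}\,d\theta=\frac{c_*}{2\sqrt2}.
\end{split}
\end{equation}
Equality in the second step forces $f$ to be monotone on each half-line, and hence $f\ge0$.

Let $m$ be the supremum of $\|w(t)\|_{L^\infty}$ over the lifespan, and suppose that $m=\frac\pi2$. Replacing $u$ by $-u$ if necessary, choose $(y_n,t_n)$ with $w(y_n,t_n)\to\frac\pi2$. By Lemma \ref{lem-sg}, the functions $w(y_n+\cdot,t_n)$ are bounded in $H^1$, and the functions $p(y_n+\cdot,t_n)$ are bounded in $W^{1,\infty}$. Along a subsequence they converge locally uniformly to functions $f\in H^1$ and $g$, with $f(0)=\frac\pi2$, $g_y=\sin f$, and
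\[
\int_\R(1-\cos f)\,dy\le H_0,\qquad\int_\R f_y^2\,dy\le H_1,\qquad\int_\R g^2\cos f\,dy\le H_{-1}.
\]
The hypothesis now forces equality in (\ref{bog}), so $f\ge0$. Then $g$ is monotone and not constant, and it has a nonzero limit at one end of the line. Since $\cos f\to1$ there, this contradicts the third inequality.

Hence $m<\frac\pi2$ and the solution is global. The uniform bound follows from conservation of $H_{-1}$ and the inequalities
\begin{equation}\label{H2}
\|u_x\|_{L^2}^2\le(1+\sec m)H_0,\qquad\|u_{xx}\|_{L^2}^2\le(\sec m)^5H_1,
\end{equation}
which hold whenever $|w|\le m$.
\end{proof1}

\section{Estimates for the spectral problem}

Throughout this section $u\in H^s$, $s>\frac32$. Matrix norms are operator norms, and
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad R(\gamma)=e^{\gamma J},\quad v=\frac1{\sqrt2}\begin{pmatrix}1\\-i\end{pmatrix}.
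\]
Note that $n(w)=R(w)\sigma_3$ and $R(\gamma)v=e^{i\gamma}v$. A function $f$ on $\HH$ is called \emph{symmetric} if $f(\bar\lambda)=\overline{f(\lambda)}$. We write $\phi_\mp=e^{\mp\lambda y}\psi_\mp$ and $\Phi=(\phi_-,\phi_+)$, so that $a=\det\Phi$.

\begin{lemma}\label{lem-jost}
For $\lambda\in\HH$ there are unique solutions $\psi_\mp$ of (\ref{lax}) with $\phi_-\to e_1$ as $y\to-\infty$ and $\phi_+\to e_2$ as $y\to+\infty$. The matrix $\Phi$ is analytic and symmetric in $\lambda$, and $|\phi_\pm|\le1$. Along a solution of (\ref{sp}),
\begin{equation}\label{evol}
\Phi(y,t)=S(y,t)\,\Phi(y,0)\,e^{-t\sigma_3/(4\lambda)},
\end{equation}
where $S_t=VS$, $S|_{t=0}=I$, and $V=\frac1{4\lambda}\sigma_3+\frac p2J$. In particular, $a$ is conserved.
\end{lemma}

\begin{proof}
Put $c=1-\cos w\in L^1\cap L^2$ and $d=\sin w\in L^2$. The components of $\phi_-$ are found from
\[
\phi_1=1+\lambda\int_{-\infty}^y(d\,\phi_2-c\,\phi_1)\,dy',\qquad\phi_2=\lambda\int_{-\infty}^ye^{-2\lambda(y-y')}(d\,\phi_1+c\,\phi_2)\,dy'.
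\]
On $(-\infty,-L]$ with $L$ large, this system is a contraction in $L^\infty\times(L^2\cap L^\infty)$, locally uniformly in $\lambda$. The solution extends to $\R$ by (\ref{lax}). Since $n\le I$, every solution of $\phi_y=\lambda(n-I)\phi$ satisfies
\[
\partial_y|\phi|^2=2\re\lambda\;\phi^*(n-I)\phi\le0.
\]
This gives $|\phi_-|\le1$ and uniqueness, and uniqueness gives symmetry. The other column is $\phi_+(y)=J\tilde\phi_-(-y)$, where $\tilde\phi_-$ corresponds to the function $w(-y)$.

By (\ref{sg}), the matrix $U=\lambda n(w)$ is $C^1$ in $t$, the matrix $V$ is $C^1$ in $y$, and $U_t-V_y+[U,V]=0$. Consequently $Z=S_y+SU|_{t=0}-US$ solves $Z_t=VZ$ with $Z|_{t=0}=0$, so $Z=0$. This means that $S\psi_\mp(\cdot,0)$ solves (\ref{lax}) at time $t$. Since $S\to e^{t\sigma_3/(4\lambda)}$ as $|y|\to\infty$, uniqueness gives (\ref{evol}). Finally, $\det S=1$.
\end{proof}

Minimizing on the Fourier side gives
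\begin{equation}\label{Kmin}
K(u;\kappa)^2=\min_{G\in H^1}\big(\kappa\|u_x-G\|_{L^2}^2+\kappa^{-1}\|G_x\|_{L^2}^2\big),
\end{equation}
with minimizer $G_\kappa=\kappa^2(\kappa^2-\partial_x^2)^{-1}u_x$. Also, by (\ref{K}),
\begin{equation}\label{Kends}
K(u;\kappa)\le\kappa^{1/2}\|u_x\|_{L^2},\qquad K(u;\kappa)\le\kappa^{3/2-s}\|u\|_{\dot H^s}\quad(\tfrac32<s\le2).
\end{equation}

\begin{lemma}\label{lem-real}
For $\kappa>0$ we have $0<a(\kappa)\le1$ and
\begin{equation}\label{equiv}
C^{-1}K(u;\kappa)^2\le\log\frac1{a(\kappa)}\le CK(u;\kappa)^2,
\end{equation}
where $C$ depends only on an upper bound for $\|u_x\|_{L^\infty}$. For each $y$, the matrix $\Phi(\kappa)$ tends to $I$ as $\kappa\to0$ and to $R(w(y)/2)$ as $\kappa\to\infty$. The argument of $v^*\Phi(\kappa)v$ changes by exactly $w(y)/2$ along $(0,\infty)$. If $s\ge2$, then
\begin{equation}\label{trace}
H_0\le\liminf_{\kappa\to0}\frac1\kappa\log\frac1{a(\kappa)},\qquad H_1\le\liminf_{\kappa\to\infty}8\kappa\log\frac1{a(\kappa)}.
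\end{equation}
\end{lemma}

\begin{proof}
Let $m=\|w\|_{L^\infty}<\frac\pi2$. Norms in $dx$ and in $dy$ are comparable, with constants depending on $m$. Write $\phi_-=\varrho R(\omega/2)e_1$ and $z=w-\omega$, with $\varrho(-\infty)=1$ and $\omega(-\infty)=0$. Then
\[
\omega_y=2\kappa\sin z,\qquad(\log\varrho)_y=-\kappa(1-\cos z).
\]
The first equation keeps $\omega$ in $[-m,m]$. Hence $|z|\le2m<\pi$, and $z\sin z\ge c_mz^2$ with $c_m>0$. For $g\in H^1$ we have $\omega-g=(w-g)-z$, so
\begin{align*}
\tfrac12\partial_y(\omega-g)^2&=\big((w-g)-z\big)(2\kappa\sin z-g_y)\\
&\le-c_m\kappa z^2+C\big(\kappa(w-g)^2+\kappa^{-1}g_y^2\big).
\end{align*}
Take $g=\arctan G_\kappa$ and integrate from $-\infty$. By (\ref{Kmin}),
\begin{equation}\label{pursuit}
\|\omega-\arctan G_\kappa\|_{L^\infty}^2+\kappa\|z\|_{L^2}^2\le CK(u;\kappa)^2.
\end{equation}
In particular $\omega\in H^1$, so $\omega(+\infty)=0$. Evaluating $\det\Phi$ at $+\infty$ gives $a(\kappa)=\varrho(+\infty)$, that is,
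\begin{equation}\label{loga}
\log\frac1{a(\kappa)}=\kappa\int_\R(1-\cos z)\,dy.
\end{equation}
This is comparable to $\kappa\|z\|_{L^2}^2$, which proves the upper bound in (\ref{equiv}). For the lower bound, take $G=\tan\omega$ in (\ref{Kmin}) and use $|u_x-G|\le C|z|$ and $|G_x|\le C\kappa|z|$.

By reflection, $\phi_+=\varrho_+R(\omega_+/2)e_2$, where $|\omega_+|\le m$ and $\omega_+$ satisfies the same uniform bound as $\omega$ in (\ref{pursuit}). By (\ref{Kends}), $K\to0$ at both ends of $(0,\infty)$. So $a\to1$, and $\varrho,\varrho_+\to1$ because $a\le\varrho\varrho_+$. Since $\widehat{u_x}\in L^1$, the function $G_\kappa$ tends uniformly to $0$ as $\kappa\to0$ and to $u_x$ as $\kappa\to\infty$. This gives the limits of $\Phi$. The claim about the argument follows because
\[
v^*\Phi v=\tfrac12\big(\varrho e^{i\omega/2}+\varrho_+e^{i\omega_+/2}\big)
\]
stays in $\HH$.

The first inequality in (\ref{trace}) follows from (\ref{loga}) and Fatou's lemma. For the second, (\ref{loga}) gives $\|\omega_y\|_{L^2}^2\le8\kappa\log(1/a(\kappa))$, while $\omega\to w$ in $L^2$ as $\kappa\to\infty$.
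\end{proof}

We shall use two elementary integrals. For $0\le\theta<\frac\pi2$,
\begin{equation}\label{int1}
\int_0^\infty\log\frac{1+2k\sin\theta+k^2}{1-2k\sin\theta+k^2}\,\frac{dk}k=2\pi\theta,
\end{equation}
as one checks by differentiating in $\theta$. For even $h\ge0$ with $h(k)/k$ integrable on $(0,\infty)$, the function $\Ca h$ is nonnegative on $(0,\infty)$, and Fubini's theorem gives
\begin{equation}\label{int2}
\int_0^\infty\Ca h(\kappa)\,\frac{d\kappa}\kappa=\frac12\int_0^\infty h(k)\,\frac{dk}k.
\end{equation}
The next lemma is the key to both the bound (\ref{main}) and its optimality.

\begin{lemma}\label{lem-arg}
Let $E$ be a bounded, analytic, symmetric $2\times2$ matrix function on $\HH$, with $0<\det E(\kappa)\le1$ for $\kappa>0$. Assume that $E(\kappa)\to I$ as $\kappa\to0$ and $E(\kappa)\to R(\gamma)$ as $\kappa\to\infty$. If $h\ge0$ is even and $\log\|E(ik)\|\le h(k)$ almost everywhere, then
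\[
\dist(\gamma,2\pi\mathbb Z)\le\frac2\pi\int_0^\infty h(k)\,\frac{dk}k+\frac1\pi\int_0^\infty\log\frac1{\det E(\kappa)}\,\frac{d\kappa}\kappa.
\]
\end{lemma}

\begin{proof}
We may assume that the right side, which we call $\Lambda$, is finite. Let $F=v^*Ev$. It tends to $1$ and to $e^{i\gamma}$ at the two ends of $(0,\infty)$. On this half-line $E$ is real, and therefore
\[
|F|^2=\det E+\tfrac14(E_{11}-E_{22})^2+\tfrac14(E_{12}+E_{21})^2\ge\det E>0.
\]
The function $G=Fe^{-2\Ca h}$ is bounded and analytic, with $|G(ik)|\le1$ almost everywhere. So $|G|\le1$ in $\HH$. On $(0,\infty)$ it has the same argument as $F$, and by (\ref{int2}),
\[
\Lambda_G:=\frac2\pi\int_0^\infty\log\frac1{|G(\kappa)|}\,\frac{d\kappa}\kappa\le\Lambda.
\]
It suffices to show that the variation of $\arg G$ along $(0,\infty)$ is at most $\Lambda_G$.

By the canonical factorization \cite[Chapter II]{Ga81},
\[
\log|G(\lambda)|=\sum_j\log\Big|\frac{\lambda-z_j}{\lambda+\bar z_j}\Big|-\int_\R\re\frac1{\lambda-ik}\,d\mu(k)-\tau\re\lambda,
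\]
with $\mu\ge0$, $\tau\ge0$, and no zero $z_j$ on $(0,\infty)$. Since $\Lambda_G<\infty$, we have $\tau=0$ and $\mu(\{0\})=0$. Put $\vartheta_j=\frac\pi2-|\arg z_j|$. Then (\ref{int1}) gives
\[
\Lambda_G=2\sum_j\vartheta_j+\int_\R\frac{d\mu(k)}{|k|}.
\]
On the other hand,
\begin{equation}\label{darg}
\frac{d}{d\kappa}\arg G(\kappa)=\sum_j\Big(\frac{\im z_j}{|\kappa-z_j|^2}-\frac{\im z_j}{|\kappa+\bar z_j|^2}\Big)+\int_\R\frac{2\kappa k\,d\mu(k)}{(\kappa^2+k^2)^2}.
\end{equation}
The $j$th term has the sign of $\im z_j$, and its absolute value has integral $2\vartheta_j$ over $(0,\infty)$. The absolute value of the last integrand has integral $1/|k|$. Summing proves the claim.
\end{proof}

\section{Global well-posedness down to the critical space}

\begin{proof1}{Theorem \ref{th-spectral}}
Since $|a|\le1$, the Poisson inequality for $\log|a|$ gives
\[
\log\frac1{a(\kappa)}\ge\frac1\pi\int_\R\frac{\kappa}{\kappa^2+k^2}\log\frac1{|a(ik)|}\,dk\ge\frac1{10\pi\kappa}\int_\kappa^{2\kappa}\big(1-|a(ik)|^2\big)\,dk.
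\]
By the Cauchy--Schwarz inequality and (\ref{equiv}),
\[
\int_\kappa^{2\kappa}\sqrt{1-|a(ik)|^2}\,\frac{dk}k\le CK(u;\kappa).
\]
Integrating against $d\kappa/\kappa$ and using (\ref{equiv}) once more, we obtain
\begin{equation}\label{Abound}
\A\le C\big([u]_1+[u]_2^2\big),
\end{equation}
where $C$ depends only on an upper bound for $\|u_x\|_{L^\infty}$. So $\A$ is finite by (\ref{Kends}), and it is conserved by Lemma \ref{lem-jost}.

Fix $(y,t)$. The singular values $s_1\ge s_2$ of $\Phi$ satisfy $s_1^2+s_2^2\le2$ and $s_1s_2=|a|$. Hence
\[
\|\Phi\|^2\le1+\sqrt{1-|a|^2}.
\]
By Lemma \ref{lem-real}, we may apply Lemma \ref{lem-arg} with $E=\Phi$, $\gamma=w(y,t)/2$, and $h(k)=\frac12\log(1+\sqrt{1-|a(ik)|^2})$. Since $|\gamma|<\frac\pi4$, the result is $|w(y,t)|\le\A$, which is (\ref{main}).

If $\A<\frac\pi2$, the solution is therefore global and $|u_x|\le\tan\A$. Conservation of $a$ and (\ref{equiv}) give
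\begin{equation}\label{envelope}
K(u(t);\kappa)\le CK(u_0;\kappa),\qquad t\in\R,\quad\kappa>0,
\end{equation}
with $C$ depending only on an upper bound for $\tan\A$. For $\frac32<s<2$, the integral $\int_0^\infty K(u;\kappa)^2\kappa^{2s-4}d\kappa$ is a constant multiple of $\|u\|_{\dot H^s}^2$, so the $H^s$ norm stays bounded. For $s=2$ we use (\ref{H2}).
\end{proof1}

\begin{proof1}{Theorem \ref{th-critical}(i)}
The function $K$ changes by a bounded factor when $\kappa$ is doubled, so $[u]_2\le C[u]_1$. Also $\int_{\kappa\le|\xi|\le2\kappa}|\widehat{u_x}|\,d\xi\le CK(u;\kappa)$, so $\|u_x\|_{L^\infty}\le C[u]_1$. By (\ref{Abound}), we can choose $\epsilon_0$ so that $\A\le\frac\pi4$ for all $u_0\in H^s$, $s>\frac32$, with $[u_0]_1\le\epsilon_0$. Their solutions are global in $H^s$ and satisfy $|u_x|\le1$ and (\ref{envelope}), with an absolute constant.

Now let $u_0\in X$ with $[u_0]_1\le\epsilon_0$, and let $u_0^n$ be its Fourier truncation to $|\xi|\le n$. Then $K(u_0^n;\kappa)\le K(u_0;\kappa)$. The solutions $u^n$ are bounded in $W^{1,\infty}\cap H^{3/2}$. By (\ref{diff}) and interpolation, they form a Cauchy sequence in $C([-T,T],H^1)$ for every $T$. By the first bound in (\ref{Kends}), for each $\kappa$,
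\[
\sup_{|t|\le T}K(u^n(t)-u^{n'}(t);\kappa)\to0\qquad\text{as }n,n'\to\infty.
\]
The left side is at most $CK(u_0;\kappa)$. By dominated convergence, $u^n$ converges in $C([-T,T],X)$. The limit solves (\ref{sp}), satisfies (\ref{envelope}), and is unique by (\ref{diff}).

If data $\tilde u_0^n$ with $[\tilde u_0^n]_1\le\epsilon_0$ converge to $u_0$ in $X$, the same argument applies to $\tilde u^n-u$. The majorant is now $CK(u_0;\kappa)+CK(\tilde u_0^n-u_0;\kappa)$, whose second term tends to zero in $L^1(d\kappa/\kappa)$. This proves continuous dependence.
\end{proof1}

\section{Wave breaking and optimality of the bounds}

Fix $a$ of the form (\ref{regular}). We shall choose the remaining scattering data so that the wave is dispersed initially and later focuses to the amplitude $\A$.

We say that a matrix function $\Phi=(\phi_-,\phi_+)$ has \emph{type $(y,t)$ and angle $\gamma$} if the following conditions hold:
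\begin{itemize}
\item $\Phi$ is bounded, analytic, and symmetric in $\HH$, and $\det\Phi=a$;
\item $\Phi(\kappa)\to I$ as $\kappa\to0$, and $\Phi(\kappa)\to R(\gamma)$ as $\kappa\to\infty$;
\item at $\lambda=ik$ we have $|\phi_\pm|=1$ and $\phi_-^*\phi_+=-i\beta(k)e^{i(2ky-t/(2k))}$;
\item $\phi_+(\zeta_j)=c_j\phi_-(\zeta_j)$, where $c_j=-ie^{2\zeta_jy+t/(2\zeta_j)}$.
\end{itemize}

\begin{lemma}\label{lem-focus}
If $\Phi$ has type $(0,0)$, then the argument of $v^*\Phi(\kappa)v$ increases by $\A/2$ along $(0,\infty)$.
\end{lemma}

\begin{proof}
Define
\[
F=\exp\big(\Ca\log(1-\beta)\big)\prod_j\frac{\lambda-\zeta_j}{\lambda+\bar\zeta_j},\qquad\tilde F(\lambda)=\overline{F(\bar\lambda)},\qquad\Phi_*=Fvv^*+\tilde F\bar v\bar v^*.
\]
Then $\det\Phi_*=F\tilde F=a$. Since $|F(ik)|^2=1-\beta(k)$ and $|\tilde F(ik)|^2=1+\beta(k)$, on the imaginary axis we have
\[
\Phi_*^*\Phi_*=\begin{pmatrix}1&-i\beta\\ i\beta&1\end{pmatrix}=\Phi^*\Phi.
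\]
The condition $c_j=-i$ means that $\Phi(\zeta_j)v=0$, and by symmetry $\Phi(\bar\zeta_j)\bar v=0$. So $Q=\Phi\Phi_*^{-1}$ has no poles. It is bounded, has determinant $1$, and is unitary on the boundary. By the maximum principle $\|Q\|\le1$, so $Q$ is unitary in $\HH$ and hence constant.

It follows that $v^*\Phi v$ is a nonzero constant multiple of $F$. The argument of the first factor of $F$ is
\[
-\frac1{2\pi}\int_0^\infty\frac k{\kappa^2+k^2}\log\frac{1+\beta}{1-\beta}\,dk.
\]
The argument of the $j$th Blaschke factor increases by $2\theta_j$, as in (\ref{darg}). Comparison with (\ref{Areg}) completes the proof.
\end{proof}

\begin{lemma}\label{lem-decay}
For every $\epsilon>0$ there is $T>0$ such that $\dist(\gamma,2\pi\mathbb Z)\le2\theta_*+\epsilon$ whenever $\Phi$ has type $(y,t)$ and angle $\gamma$, with $y\in\R$ and $|t|\ge T$.
\end{lemma}

\begin{proof}
Suppose that the bound fails along a sequence with $|t_n|\to\infty$. We drop the index $n$ and write $o(1)$ for quantities that tend to zero along the sequence. Let $L=|y|+|t|$. Passing to a subsequence, assume that $(y,t)/L\to(\eta,\tau)\ne(0,0)$. The function $\nu(k)=2\eta+\tau/(2k^2)$ has at most one positive zero.

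Fix $\delta>0$. Choose smooth even cutoffs $\chi_1,\chi_2$ with values in $[0,1]$, compactly supported in $\{k\neq0:\nu<0\}$ and $\{k\ne0:\nu>0\}$ respectively. We require that $\chi_1+\chi_2=1$ on $\operatorname{supp}\beta\setminus Z$, where $Z=-Z$ and $\int_Zdk/|k|\le\delta$. On the imaginary axis let $b=\phi_-^*\phi_+$, and set $g_1=\chi_1b$ and $g_2=\chi_2\bar b$.

\emph{Step 1: analytic approximation.} Let $W(\lambda)=\lambda/(1+\lambda)^2$. For $l=1,2$, the function $g(k)=g_l(k)/W(ik)$ has the form $g_0e^{i\Theta}$ with a fixed $g_0\in C_c^\infty$. On the support of $g_0$ we have $\Theta'\le-cL$ and $\Theta'',\Theta'''=O(L)$. Put $\check g(\xi)=\frac1{2\pi}\int ge^{ik\xi}dk$. Two integrations by parts give
\[
|\check g(\xi)|\le C_\delta(L+|\xi|)^{-2},\qquad\xi\le0.
\]
Since $\Ca g(\lambda)=\int_0^\infty\check g(\xi)e^{-\lambda\xi}d\xi$, it follows that $\Ca g(ik)-g(k)=o(1)$ uniformly in $k$. Thus $f_l=W\,\Ca g$ is symmetric, $f_l/W$ is bounded and analytic, and
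\begin{equation}\label{approx}
|f_l(ik)-g_l(k)|\le o(1)\,|W(ik)|.
\end{equation}
One integration by parts in the definition of $\Ca g$ also gives $f_l(\zeta_j)=o(1)$.

\emph{Step 2: the zeros.} Split the indices $j$ into sets $\mathcal J_1$, $\mathcal J_2$, $\mathcal J_0$ according to whether $\nu(|\zeta_j|)$ is negative, positive, or zero. We have $L^{-1}\log|c_j|\to\nu(|\zeta_j|)\re\zeta_j$. So $c_j\to0$ on $\mathcal J_1$ and $c_j\to\infty$ on $\mathcal J_2$. Add to $f_l$ a term $W(\lambda)P_l(1/(1+\lambda))$, where $P_l$ is a real polynomial of degree less than $2N$ with coefficients $o(1)$. By Lagrange interpolation, first for $l=1$ and then for $l=2$, we can arrange that
\[
f_1(\zeta_j)=c_j\quad(j\in\mathcal J_1),\qquad f_2(\zeta_j)=\frac1{c_j-f_1(\zeta_j)}\quad(j\in\mathcal J_2).
\]
All the properties in Step 1 are preserved.

\emph{Step 3: application of Lemma \ref{lem-arg}.} Define
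\[
a_l=\exp\big(\Ca\log(1-\chi_l^2\beta^2)\big)\prod_{j\in\mathcal J_l}B_j,\qquad
E=\left(\frac{\phi_--f_2(\phi_+-f_1\phi_-)}{a_2},\ \frac{\phi_+-f_1\phi_-}{a_1}\right).
\]
By Step 2 and symmetry, the numerators vanish at the zeros of the denominators. So $E$ is bounded, analytic, and symmetric. At $0$ and $\infty$ we have $f_l\to0$ and $a_l\to1$, so $E$ has the same limits as $\Phi$. Furthermore,
\[
\det E=\frac a{a_1a_2}=e^{-\Ca\ell}\prod_{j\in\mathcal J_0}B_j,\qquad\ell=\log\frac{(1-\chi_1^2\beta^2)(1-\chi_2^2\beta^2)}{1-\beta^2}.
\]
Here $0\le\ell\le C\mathbf 1_Z$, with $C$ depending only on $\max\beta$.

By (\ref{approx}) and $g_1g_2=0$, on the imaginary axis $E$ differs by at most $o(1)|W|$ from
\[
E^0=\left(\frac{\phi_--g_2\phi_+}{a_2},\ \frac{\phi_+-g_1\phi_-}{a_1}\right).
\]
The matrix $E^0$ is unitary outside $Z$. Indeed, where $\chi_1=1$ its columns are $\phi_-/a_2$ and $(\phi_+-b\phi_-)/a_1$, with $|a_2|=1$ and $|a_1|^2=1-|b|^2$. The case $\chi_2=1$ is analogous, and the case $\beta=0$ is immediate. On $Z$, the norm of $E^0$ is bounded in terms of $\max\beta$.

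We may therefore apply Lemma \ref{lem-arg} with $h=C\mathbf 1_Z+o(1)|W(ik)|$. By (\ref{int1}) and (\ref{int2}),
\[
\dist(\gamma,2\pi\mathbb Z)\le C\delta+o(1)+2\sum_{j\in\mathcal J_0}\theta_j\le C\delta+o(1)+2\theta_*.
\]
Since $C$ does not depend on $\delta$, this is a contradiction for small $\delta$.
\end{proof}

To produce initial data, we quote the classical inverse scattering theorem for the Zakharov--Shabat system
\[
\Psi_y=\begin{pmatrix}\lambda&q\\-\bar q&-\lambda\end{pmatrix}\Psi;
\]
see \cite[Part One, Chapters I and II]{FT87} and \cite{BC84}. For a Schwartz potential $q$, let $\Psi_-\sim e^{\lambda y}e_1$ at $-\infty$ and $\Psi_+\sim e^{-\lambda y}e_2$ at $+\infty$ be the Jost solutions. The matrix $M=(e^{-\lambda y}\Psi_-,e^{\lambda y}\Psi_+)$ is analytic in $\HH$, continuous on $\overline\HH$, and tends to $I$ as $\lambda\to\infty$. Its columns are unit vectors on the imaginary axis.

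\begin{theorem}\label{th-ist}
Let $b$ be a Schwartz function with $|b|<1$. Let $z_1,\dots,z_n\in\HH$ be distinct, and let $d_1,\dots,d_n$ be nonzero complex numbers. There is a unique Schwartz potential $q$ such that
\[
\det M=\exp\big(\Ca\log(1-|b|^2)\big)\prod_j\frac{\lambda-z_j}{\lambda+\bar z_j},
\]
$\Psi_-^*\Psi_+=b(k)$ at $\lambda=ik$, and $\Psi_+=d_j\Psi_-$ at $\lambda=z_j$.
\end{theorem}

\begin{proof1}{Theorem \ref{th-optimal}}
For $\tau\in\R$, apply Theorem \ref{th-ist} with $b=-i\beta(k)e^{-i\tau/(2k)}$, with the constants $-ie^{\tau/(2\zeta_j)}$ at $\zeta_j$, and with their conjugates at $\bar\zeta_j$. The potential $\bar q$ has the same scattering data, so $q$ is real. Put
\[
w(y)=2\int_{-\infty}^yq\,dy',\qquad\Phi=R(w/2)M.
\]
The functions $R(w/2)\Psi_\pm$ solve (\ref{lax}). At $\lambda=0$ we find $\Phi=(e_1,R(w(+\infty)/2)e_2)$. Since $a(0)=1$, this forces $w(+\infty)\in4\pi\mathbb Z$ and $\Phi|_{\lambda=0}=I$. Thus, at the point $y$, the matrix $\Phi$ has type $(y,\tau)$ and angle $w(y)/2$.

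Choose $\epsilon>0$ with $m:=4\theta_*+2\epsilon<\frac\pi2$. Take $T$ from Lemma \ref{lem-decay} and let $\tau=\pm T$. Then $\dist(w(y),4\pi\mathbb Z)\le m$ for all $y$. By continuity, $|w|\le m$ and $w(+\infty)=0$, so $w$ is a Schwartz function. Expanding the integral equations for $\phi_\pm$ at $\lambda=ik\to0$ gives
\[
\phi_-^*\phi_+=-ik\int_\R\sin w\,dy+O(k^2).
\]
Since $\beta$ vanishes near $0$, this integral is zero. The formulas
\[
x=y-\int_{-\infty}^y(1-\cos w)\,dy',\qquad u_0^\pm(x)=\int_{-\infty}^y\sin w\,dy'
\]
therefore define Schwartz functions $u_0^\pm$, one for each choice of $\tau=\pm T$. Their variables (\ref{wy}) are the given $w$ and $y$, so they have the prescribed function $a$. If $N=0$, then $m=2\epsilon$ is as small as we wish.

Let $u^\pm$ be the solutions with these data. The matrix $S$ in (\ref{evol}) is unitary for $\lambda=ik\ne0$. By Lemmas \ref{lem-jost} and \ref{lem-real}, the matrix $\Phi(y,t)$ of $u^\pm$ has type $(y,\pm T+t)$ and angle $w(y,t)/2$, as long as the solution exists.

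For $u^+$, Lemma \ref{lem-decay} gives $|w|\le m$ at all times $t\ge0$ in the lifespan. This proves (iii). If $u^-$ exists at time $T$, then $\Phi(0,T)$ has type $(0,0)$, and Lemmas \ref{lem-real} and \ref{lem-focus} give
\[
w(0,T)=\A.
\]
If $\A<\frac\pi2$, the solution is global by Theorem \ref{th-spectral}, and (i) follows. If $\A\ge\frac\pi2$, the equality is impossible because $|w|<\frac\pi2$. So $u^-$ breaks no later than time $T$, which proves (ii).
\end{proof1}

For the two remaining proofs we take $N=0$. Then
\begin{equation}\label{poisson}
\log\frac1{a(\kappa)}=\frac1\pi\int_0^\infty\frac{\kappa}{\kappa^2+k^2}\log\frac1{1-\beta(k)^2}\,dk.
\end{equation}

\begin{proof1}{Theorem \ref{th-energy}(ii)}
Since $c_*=16(1-\cos\frac\pi4)$, we can choose $\vartheta\in(\frac\pi4,\frac\pi2)$ with $16(1-\cos\vartheta)<c$. Let
\[
\beta_0(k)=\frac{2k\sin\vartheta}{1+k^2}.
\]
By (\ref{int1}), formula (\ref{Areg}) with $\beta_0$ in place of $\beta$ gives $2\vartheta>\frac\pi2$. Hence we can take $\beta=\chi\beta_0$, with an even cutoff $0\le\chi\le1$ in $C_c^\infty(\R\setminus\{0\})$, so that $\A>\frac\pi2$. By Theorem \ref{th-optimal}, there are breaking data $u_0$ with this spectrum and with $m=\|w\|_{L^\infty}$ arbitrarily small.

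The function
\[
\ell_0(k)=\log\frac1{1-\beta_0^2}=\log\frac{(k^2+1)^2}{(k^2+e^{2i\vartheta})(k^2+e^{-2i\vartheta})}
\]
satisfies $\ell_0(1/k)=\ell_0(k)$. The formula $\int_0^\infty\log\frac{k^2+1}{k^2+z^2}\,dk=\pi(1-z)$, valid for $\re z>0$, gives
\[
\int_0^\infty\ell_0\,dk=\int_0^\infty\ell_0\,\frac{dk}{k^2}=2\pi(1-\cos\vartheta).
\]
By (\ref{trace}) and (\ref{poisson}), $H_0\le2(1-\cos\vartheta)$ and $H_1\le16(1-\cos\vartheta)$. Now (\ref{H2}) yields
\[
2\|u_0'\|_{L^2}\|u_0''\|_{L^2}\le16(1-\cos\vartheta)\Big(\tfrac12(1+\sec m)(\sec m)^5\Big)^{1/2}<c
\]
if $m$ is small enough. The scaling (\ref{scaling}) preserves breaking and the product on the left. We use it to make $\|u_0'\|_{L^2}=\|u_0''\|_{L^2}$, and then $\|u_0'\|_{L^2}^2+\|u_0''\|_{L^2}^2<c$.
\end{proof1}

\begin{proof1}{Theorem \ref{th-critical}(ii)}
Let $L\ge8$. On $(0,\infty)$, take $\beta$ smooth, supported in $[\frac12,2e^L]$, with $0\le\beta\le4/L$ and $\beta=4/L$ on $[1,e^L]$. Then (\ref{Areg}) gives $\A\ge8/\pi>\frac\pi2$. By Theorem \ref{th-optimal}, there is a breaking datum $u_0$ with this spectrum and $\|u_0'\|_{L^\infty}\le1$. By (\ref{equiv}) and (\ref{poisson}),
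\[
K(u_0;\kappa)^2\le CL^{-2}\min\{1,\kappa,e^L/\kappa\},
\]
with $C$ independent of $L$. Hence $[u_0]_r\le CL^{-1+1/r}$, which is less than $\epsilon/2$ for large $L$. Finally, the scaling (\ref{scaling}) preserves $[u_0]_r$ and multiplies $\|u_0\|_{L^2}$ by $\alpha^{3/2}$. A small $\alpha$ completes the proof.
\end{proof1}

\begin{remark}
In the proofs of Theorems \ref{th-energy}(ii) and \ref{th-critical}(ii), the function $a$ has no zeros and the initial slope can be arbitrarily small. The breaking is caused by the focusing of radiation. It needs neither the steep initial profile used in \cite{LPS09} nor the presence of a singular pulse.
\end{remark}

\end{document}
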